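# A Short Proof That Online Manipulation of Veto Elections Is $\mathrm{P}^{\mathrm{NP}}$-Complete

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In a sequential election, a manipulator must commit to her vote before the later voters have revealed theirs. Hemaspaandra, Hemaspaandra, and Rothe proved that for weighted veto elections it is $\mathrm{P}^{\mathrm{NP}}$-complete to decide whether a coalition can nonetheless force an acceptable winner, even with four candidates. Their hardness proof starts from a completeness theorem of Wagner, rewrites a pair of formulas in three stages, and relies on the inner workings of a special reduction to SubsetSum.

We give a direct proof of the full theorem. An oracle computation is written as a pair of affine forms in 0/1 variables, and the absolute values of their coefficients are the voters' weights. We assume only the NP-completeness of SAT and the simulation of polynomial time by circuits.

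**Categories and Subject Descriptors:** F.1.3 [Computation by Abstract Devices]: Complexity Measures and Classes; I.2.11 [Artificial Intelligence]: Distributed Artificial Intelligence

**General Terms:** Theory

**Keywords:** Computational social choice, online manipulation, oracle computation, veto elections

## 1. INTRODUCTION

The complexity of strategic voting has been studied since the work of Bartholdi, Tovey, and Trick [1], and that of weighted coalitions since the work of Conitzer, Sandholm, and Lang [3]. In those papers the manipulators see all other ballots. Hemaspaandra, Hemaspaandra, and Rothe [4] introduced an online model, in which ballots are cast one at a time and the coalition must succeed against every behavior of the voters still to come.

Their most demanding classification, and our subject, is that online weighted manipulation of veto elections is $\mathrm{P}^{\mathrm{NP}}$-complete, both for four candidates and for unboundedly many [4, Theorem 12]. The only earlier hardness proof known to us is theirs, which has four parts.

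1. It imports Wagner's theorem [13] that equality of maximal satisfying assignments is $\mathrm{P}^{\mathrm{NP}}$-complete.
2. It turns the equality into an inequality, makes one formula satisfiable, and restores 3cnf form while preserving the comparison (Claims 15–17).
3. It imports Wagner's reduction to SubsetSum and examines its base-6 digits to find a gap among the subset sums (Lemma 14).
4. It builds the election and counts vetoes separately for the two directions of the reduction.

Our proof rests on one observation. For any integer affine form $h$ in 0/1 variables, voters who choose between two candidates can be weighted so that the two veto totals are $H+h$ and $H-h$, for a constant $H$. Voters who want both candidates to lose therefore minimize $|h|$. The absolute value penalizes errors of either sign, so a linear equation can be enforced just by adding a large multiple of it to $h$. We use this to make each side find the true run of an oracle machine, and we charge the coalition one extra unit if that run rejects.

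Thus no $\mathrm{P}^{\mathrm{NP}}$-complete problem is imported, no formulas are rewritten, and SubsetSum does not appear. Both directions of the reduction follow from one identity.

*Related Work.*

From [4] we keep the comparison of two thresholds that yields the upper bound, and the layout with two acceptable candidates, two unacceptable ones, and four past voters. The description of the true oracle answers as a lexicographic optimum is Krentel's [7]; see also Papadimitriou [10]. Writing gates as linear constraints is folklore. Merging linear equations into one goes back to Mathews [9], and is used by Bradley [2] and Karp [6]. Recently, Lhomme [8] used a merged equation with a large multiplier in the last of a chain of reductions proving a robust knapsack problem $\mathrm{P}^{\mathrm{NP}}$-complete. We claim none of these devices as new, and we prove each in the form needed. Our contribution is the direct reduction they give when the game is read as a comparison of absolute values.

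## 2. PRELIMINARIES

*Elections.*

An election has a set $C$ of candidates and a list of voters. Each voter has a nonnegative integer weight, written in binary, and casts a total order on $C$. Under the *veto* rule, a voter vetoes the candidate she ranks last. Let $vetoes(c)$ be the total weight of the voters who veto $c$. The winners are all candidates for which this number is least.

*Affine Forms.*

A *form* is an expression $h(z)=h_0+h_1z_1+\cdots+h_nz_n$, $n\geq 1$, with integer coefficients written in binary. Variables always range over $\{0,1\}$, and $\min|h|$ denotes the least value of $|h(z)|$ over $z\in\{0,1\}^n$.

*Complexity-Theoretic Background.*

Hardness refers to polynomial-time many-one reductions. We use two textbook facts [11]. First, since SAT is NP-complete, every set in $\mathrm{P}^{\mathrm{NP}}$ is decided in polynomial time with a SAT oracle. Second, if $R(x,w)$ is a polynomial-time predicate and $p\geq 1$ is a polynomial, then from $x$ one can build in polynomial time a circuit of two-input NAND gates that computes $w\mapsto R(x,w)$ on $\{0,1\}^{p(|x|)}$.

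## 3. THE MODEL OF ONLINE MANIPULATION

Following [4], an *online manipulation setting* (OMS) is a tuple $(C,u,V,\sigma,d)$. Here $V$ lists the weighted voters in voting order, and $u$ is the voter about to vote. The *past* voters, those before $u$, come with their ballots. Each *remaining* voter, from $u$ onward, is marked as a manipulator or a nonmanipulator, and $u$ is a manipulator. The order $\sigma$ is the coalition's ranking of $C$, and $d\in C$.

Call the candidates in $G=\{c\mid c\geq_\sigma d\}$ *good* and those in $B=C\setminus G$ *bad*. Each voter sees all earlier ballots. For an election system $\mathcal E$, the problem online-$\mathcal E$-WCM asks whether the manipulators have a strategy that makes some good candidate a winner, however the nonmanipulators vote. Its unweighted version is online-$\mathcal E$-UCM.

## 4. THE RESULT FOR VETO ELECTIONS

THEOREM 1 ([4, Theorem 12]). *The problem* online-veto-WCM *and its restriction to four candidates are both $\mathrm{P}^{\mathrm{NP}}$-complete.*

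PROOF. We begin with the upper bound. An OMS with $B=\emptyset$ is a yes-instance, so assume $B\neq\emptyset$. Define two numbers.

- $\beta$ is the largest value of $\min_{c\in B}vetoes(c)$ that the remaining manipulators can achieve when only their votes and the past votes are counted.
- $\gamma$ is the largest value of $\min_{c\in G}vetoes(c)$ that the remaining nonmanipulators can achieve when only their votes and the past votes are counted.

Moving a veto into a set from outside cannot lower the minimum over that set. So the manipulators can attain $\beta$ by vetoing only bad candidates, and the nonmanipulators can attain $\gamma$ by vetoing only good ones.

LEMMA 2. *The OMS is a yes-instance if and only if $\gamma\leq\beta$.*

**Proof of Lemma 2.** Suppose the manipulators cast votes that attain $\beta$ and veto only bad candidates. Whatever the others do, every bad candidate ends with at least $\beta$ vetoes and some good candidate with at most $\gamma$. So if $\gamma\leq\beta$, a good candidate wins. Symmetrically, the nonmanipulators can ensure that every good candidate ends with at least $\gamma$ vetoes and some bad candidate with at most $\beta$. So if $\gamma>\beta$, they can make every good candidate lose. ❑ Lemma 2

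The questions "$\beta\geq t$?" and "$\gamma\geq t$?" are in NP, since one can guess the votes. Both numbers lie between $0$ and the total weight, so binary search finds them with polynomially many queries. Hence online-veto-WCM is in $\mathrm{P}^{\mathrm{NP}}$, with no bound on the number of candidates.

For hardness, we first turn a computation into two forms.

LEMMA 3. *Let $A\in\mathrm{P}^{\mathrm{NP}}$. Given $x$, one can compute in polynomial time forms $f$ and $g$ such that $x\in A$ if and only if $\min|f|\leq\min|g|$.*

**Proof of Lemma 3.** Let $M$ decide $A$ with a SAT oracle. By adding a clock and dummy queries, we may assume that, whatever answers it receives, $M$ on input $x$ halts in polynomial time and asks exactly $q=q(|x|)$ queries, for a polynomial $q$. We encode "yes" and "accept" by $0$, and "no" and "reject" by $1$.

A *transcript* consists of answer bits $y_1,\ldots,y_q$, a verdict bit $r$, and one truth assignment per query, padded to a fixed polynomial length. It is *valid* if, when $M$ is run on $x$ with these answers, its verdict is $r$ and each query answered "yes" is satisfied by its assignment. The "no" answers are not checked. Put $Y=\sum_{i=1}^q2^{q-i}y_i$.

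The true run of $M$ gives a valid transcript, with values $Y^*$ and $r^*$, say. Any valid transcript with the same answers has $r=r^*$. For a valid transcript with different answers, consider the first difference. Both runs ask the same query there, and a false "yes" has no satisfying assignment. So the transcript has $1$ where the true run has $0$, and thus $Y>Y^*$. Therefore, over valid transcripts,

$$\min 2Y=2Y^*\qquad\text{and}\qquad\min(2Y+r)=2Y^*+r^*.\tag{1}$$

Validity can be checked in polynomial time. Build a NAND circuit that checks it, with the transcript bits as inputs and with gates $1,\ldots,N$, where gate $N$ is the output. Give gate $i$ an output variable $t_i$ and a slack variable $s_i$, and let $a_i,b_i$ stand for the variables feeding it. Put

$$e_0=t_N-1,\qquad e_i=a_i+b_i+2t_i-s_i-2\quad(1\leq i\leq N),\qquad E=\sum_{i=0}^N4^ie_i.$$

For $i\geq1$, some choice of $s_i$ gives $e_i=0$ exactly when $a_i+b_i+2t_i\in\{2,3\}$, that is, exactly when $t_i=\mathrm{NAND}(a_i,b_i)$. Moreover, $E=0$ forces every $e_i$ to vanish: the first nonzero $e_i$ would have to be divisible by $4$, but $|e_i|\leq3$. So a transcript is valid if and only if it extends to a setting of all variables with $E=0$.

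Now define

$$g=2Y+2^{q+2}E\qquad\text{and}\qquad f=g+r.$$

These forms have coefficients of $O(q+N)$ bits and are computable in polynomial time. We always have $0\leq2Y\leq2Y+r<2^{q+1}$. Hence $|f|$ and $|g|$ are both below $2^{q+1}$ when $E=0$, and both above $2^{q+1}$ when $E\neq0$. Since a valid transcript exists, both minima are attained with $E=0$, and (1) gives

$$\min|f|=\min|g|+r^*.$$

Finally, $r^*=0$ if and only if $x\in A$. ❑ Lemma 3

Next we turn a form $h$ into voters. Take two candidates $c,c'$ and an integer $H>\sum_{j=0}^n|h_j|$. For each $j\geq1$, create a remaining voter of weight $|h_j|$. If $h_j\geq0$, read her vetoing $c$ as $z_j=1$ and her vetoing $c'$ as $z_j=0$. If $h_j<0$, use the opposite reading. Add two past voters, vetoing $c$ and $c'$ respectively, with the positive weights

$$H+h_0-\sum_{j\geq1,\ h_j<0}|h_j|\qquad\text{and}\qquad H-h_0-\sum_{j\geq1,\ h_j\geq0}h_j.$$

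At $z=0$ the two veto totals are $H+h_0$ and $H-h_0$. Switching $z_j$ from $0$ to $1$ adds $h_j$ to the first and subtracts $h_j$ from the second. So for every $z$ the totals are $H+h(z)$ and $H-h(z)$, and

$$\min\{vetoes(c),\,vetoes(c')\}=H-|h(z)|.\tag{2}$$

Given $A\in\mathrm{P}^{\mathrm{NP}}$ and $x$, compute $f$ and $g$ by Lemma 3. Let $H$ be one more than the sum of the absolute values of all their coefficients, constant terms included. Take candidates $c_1>_\sigma c_2>_\sigma c_3>_\sigma c_4$ and $d=c_2$. Apply the construction to $f$ on the bad pair $c_3,c_4$, making its remaining voters manipulators. Apply it to $g$ on the good pair $c_1,c_2$, making its remaining voters nonmanipulators. The four past voters come first, then any manipulator as $u$, then the rest in any order.

This OMS is computable in polynomial time, and by (2),

$$\beta=H-\min|f|\qquad\text{and}\qquad\gamma=H-\min|g|.$$

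By Lemmas 2 and 3, it is a yes-instance if and only if $x\in A$. ❑ Theorem 1

## 5. GENERAL RESULTS

The general classifications in [4] are independent of Theorem 1, and their proofs were already elementary. For completeness, the appendix proves them by the idea of [4] with a leaner encoding of truth values.

THEOREM 4 ([4, Theorems 3 and 4]). *Fix $k\geq1$. (1) If $\mathcal E$ has a polynomial-time unweighted (respectively, weighted) winner problem, then* online-$\mathcal E$-UCM *(respectively,* online-$\mathcal E$-WCM*) is in* PSPACE*, and its restriction to at most $k$ remaining manipulators is in $\Sigma_{2k}^p$. (2) For some $\mathcal E$ with a polynomial-time weighted winner problem, all these problems are complete for their respective classes.*

## 6. CONCLUSIONS AND OPEN QUESTIONS

With two good and two bad candidates, online veto manipulation compares the least absolute values of two affine forms, and two forms that differ in one coefficient already express any $\mathrm{P}^{\mathrm{NP}}$ computation. Hemaspaandra, Hemaspaandra, and Rothe [5] conjecture that weighted, priced online bribery of three-candidate veto elections is also $\mathrm{P}^{\mathrm{NP}}$-complete. Our construction gives each side its own pair of candidates, so it does not settle that conjecture. It would be interesting to know whether prices can replace the fourth candidate.

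## REFERENCES

[1] J. Bartholdi, III, C. Tovey, and M. Trick. The computational difficulty of manipulating an election. *Social Choice and Welfare*, 6(3):227–241, 1989.

[2] G. Bradley. Transformation of integer programs to knapsack problems. *Discrete Mathematics*, 1:29–45, 1971.

[3] V. Conitzer, T. Sandholm, and J. Lang. When are elections with few candidates hard to manipulate? *Journal of the ACM*, 54(3), Article 14, 2007.

[4] E. Hemaspaandra, L. Hemaspaandra, and J. Rothe. The complexity of online manipulation of sequential elections. arXiv:1310.6997, 2013. Statement numbers refer to this version. The technical report version is arXiv:1202.6655.

[5] E. Hemaspaandra, L. Hemaspaandra, and J. Rothe. The complexity of online bribery in sequential elections. arXiv:1906.08308, 2019.

[6] R. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, pages 85–103. Plenum Press, 1972.

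[7] M. Krentel. The complexity of optimization problems. *Journal of Computer and System Sciences*, 36(3):490–509, 1988.

[8] A. Lhomme. $\Delta_2^{\mathrm P}$-completeness of some robust disjoint selection problems. arXiv:2612.22579, 2026.

[9] G. Mathews. On the partition of numbers. *Proceedings of the London Mathematical Society*, 28:486–490, 1897.

[10] C. Papadimitriou. On the complexity of unique solutions. *Journal of the ACM*, 31(2):392–400, 1984.

[11] C. Papadimitriou. *Computational Complexity*. Addison-Wesley, 1994.

[12] L. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science*, 3(1):1–22, 1976.

[13] K. Wagner. More complicated questions about maxima and minima, and some closures of NP. *Theoretical Computer Science*, 51(1–2):53–80, 1987.

## APPENDIX. DEFERRED PROOF

We use the following standard facts [11, 12]. The class $\Sigma_{2k}^p$ consists of the sets defined by $2k$ alternating, polynomially bounded quantifiers, starting with $\exists$, applied to a polynomial-time predicate. Truth of quantified boolean formulas whose blocks alternate starting with $\exists$ is PSPACE-complete, and is $\Sigma_{2k}^p$-complete when there are $2k$ blocks.

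**Proof of Theorem 4.** For (1), depth-first search evaluates the game tree in polynomial space. With at most $k$ manipulators, success is expressed by one existential quantifier for each manipulator's ballot, each followed by one universal quantifier for the ballots cast before the next manipulator or the end of the election.

For (2), define $\mathcal E$ as follows. It ignores weights, sorts the candidates by name as $c_0,c_1,\ldots$, and sorts the voters by name, breaking ties by their ballots. It sets $x_{i,j}$ to true exactly when the $i$th voter and $c_j$ both exist and that voter ranks $c_j$ above $c_0$. If the name of $c_0$ encodes a boolean formula in the variables $x_{i,j}$, $i,j\geq1$, that is true under this assignment, everyone wins. Otherwise no one wins. This takes polynomial time.

Given a quantified formula with $\ell$ alternating blocks of at most $n$ variables each, rename the $j$th variable of block $i$ as $x_{i,j}$. Name $c_0$ by the quantifier-free part, and add $n$ candidates with later names. Take $\ell$ unit-weight voters who vote in order of name, with $u$ first and with exactly the odd-numbered ones manipulators. Choose $\sigma$ and $d$ arbitrarily. By choosing which candidates to rank above $c_0$, voter $i$ can realize any assignment to block $i$, and she affects no other block. So the coalition can force success exactly when the quantified formula is true. For $\ell=2k$ there are $k$ manipulators. ❑ Theorem 4
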